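# Wavenumber-independent GMRES convergence of overlapping Schwarz methods with impedance transmission conditions for Maxwell's equations in heterogeneous media

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the time-harmonic Maxwell equations in a convex polyhedron filled with a smooth nontrapping medium. We prove that the parallel overlapping Schwarz method with impedance transmission conditions, accelerated by GMRES, converges geometrically at a rate independent of the wavenumber. This holds for every strip decomposition. It also holds for every checkerboard decomposition, when each face takes its data from the neighbour across that face. The rate depends on the decomposition, but the result needs no absorption, coarse space, generous overlap, or smallness of impedance-to-impedance maps. For Nédélec discretisations that are accurate on the subdomains, the rate is also independent of the mesh; on strips the discrete method is exactly GMRES preconditioned by RAS-imp. A two-dimensional example shows that the unaccelerated iteration can diverge at all large wavenumbers.

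## 1 Introduction

**Context: one-level Schwarz methods for high-frequency waves.** Restricted additive Schwarz with impedance conditions on the subdomain boundaries (RAS-imp, also called ORAS) is a standard one-level preconditioner for time-harmonic wave problems. For a fixed decomposition, its GMRES iteration counts are often observed to be insensitive to the wavenumber $k$ [5, 14]. This paper gives a proof of that observation.

**Existing theory for the Helmholtz equation.** Without overlap, impedance transmission conditions give convergence by the energy argument of Després [2]. With overlap, this argument breaks down. Field-of-values bounds for a symmetrised preconditioner are available when there is absorption [16].

For real $k$, the papers [14, 15] show that a power of the error propagation operator on strips is a contraction if certain impedance-to-impedance maps are small. Lafontaine and Spence [17] verify this at high frequency for a constant-coefficient model with two subdomains, large overlap and outgoing outer conditions. They also show that, in the corresponding model with more subdomains, the relevant maps are not small.

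If perfectly matched layers replace the impedance conditions, the reflections at the interfaces become negligible. The error is then $O(k^{-\infty})$ after a fixed number of iterations [11]; see also [20].

**Existing theory for Maxwell.** Non-overlapping methods with nonlocal transmission operators are analysed in [7], and overlapping methods in waveguides are studied by modal decomposition in [3, 10].

Our starting point is the paper of Cen, Gong, Spence and Yu [5], which carries the framework of [14, 15] over to heterogeneous Maxwell problems. Its convergence results concern strips and are conditional. They require an impedance-to-impedance map to be small and, at the discrete level, the discrete maps to converge in norm. Its computations show that the field of values of RAS-imp contains the origin. They also include cases where GMRES converges while the stationary iteration fails to reach the tolerance [5, Figure 1 and §7.6].

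**The contribution of this paper.** Let $\mathcal T$ be the error propagation operator. We prove the following.

- For any smooth nontrapping medium and any strip or checkerboard decomposition, GMRES reduces the residual by a factor $C\theta^n$ in $n$ steps, with $C$ and $\theta<1$ independent of $k$ (Theorem 4.1).
- For large $k$ the same holds for lowest-order Nédélec elements, uniformly in the mesh, provided that the subdomain problems are resolved (Theorem 5.3).
- In two dimensions, $\mathcal T$ can have an eigenvalue of modulus greater than 2 for all large $k$, even in a homogeneous medium (Proposition 6.1). Power contractivity therefore cannot explain the convergence of GMRES in general.

To our knowledge, the first two are the first $k$-uniform convergence results in the literature for this method applied to Maxwell's equations without absorption.

The main idea is to study the generating function $\sum_n\zeta^n\mathcal T^n$ of the iteration. After a change of unknown, it is given by a system of impedance problems coupled in the overlaps. For real $\zeta\in[0,1)$, a second change of unknown makes the coupling antisymmetric, and this restores an energy identity like that of Després. The generating function then extends to a $k$-independent neighbourhood of $[0,1]$. By a classical principle of polynomial acceleration (see, e.g., [19]), this is enough for geometric convergence.

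Section 2 defines the method and §3 computes its generating function. Section 4 proves the convergence theorem, §5 treats the discretisation, and §6 gives the example of divergence. Remark 6.2 lists what we do not prove.

## 2 The domain-decomposition method at the continuous level

### 2.1 The impedance problem and notation

Let $\Omega\subset\mathbb R^3$ be a bounded convex polyhedron. Let $\epsilon,\mu,\lambda\in C^\infty(\mathbb R^3)$ be positive and constant outside a compact set. Put $c=(\epsilon\mu)^{-1/2}$. We fix an arbitrary $k_0>0$ and take $k\ge k_0$. The following is assumed throughout.

**Assumption 2.1 (Nontrapping).** No trajectory of the Hamiltonian $p(x,\xi)=c(x)|\xi|$, $\xi\neq0$, has $x(t)\in\overline\Omega$ for all $t\in\mathbb R$.

This holds, for example, if $(x-x_0)\cdot\nabla c<c$ on $\overline\Omega$ for some $x_0$, since $(x-x_0)\cdot\xi$ then increases along trajectories.

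For a convex polyhedron $D\subset\Omega$ with outward normal $n$, write $u_T=(n\times u)\times n$ and
$$X(D)=\{u\in H(\operatorname{curl},D):u_T\in L^2(\partial D)\}.$$
We denote $L^2$ norms by $\|\cdot\|_D$ and $\|\cdot\|_{\partial D}$, and set
$$\|u\|_{\operatorname{curl}}^2=\|\operatorname{curl}u\|_D^2+k^2\|u\|_D^2,\qquad \|u\|_{X(D)}^2=\|u\|^2_{\operatorname{curl}}+k\|u_T\|_{\partial D}^2 .$$
Let $A_D:X(D)\to X(D)'$ be the operator of the form
$$a_D(u,w)=(\mu^{-1}\operatorname{curl}u,\operatorname{curl}w)_D-k^2(\epsilon u,w)_D-ik\langle\lambda u_T,w_T\rangle_{\partial D}.$$

Given $f\in H(\operatorname{div},\Omega)$ and a tangential $g\in L^2(\partial\Omega)$, the interior impedance problem is
$$\operatorname{curl}(\mu^{-1}\operatorname{curl}u)-k^2\epsilon u=f\ \text{ in }\Omega,\qquad \operatorname{imp}u:=\mu^{-1}\operatorname{curl}u\times n-ik\lambda u_T=g\ \text{ on }\partial\Omega. \tag{2.1}$$
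Equivalently, $A_\Omega u=F$, where $F(w)=(f,w)_\Omega+\langle g,w_T\rangle_{\partial\Omega}$.

**Lemma 2.2 (Known facts).** *Let $D\subset\Omega$ be a convex polyhedron.*

*(i) Smooth fields are dense in $X(D)$, and $(H,\operatorname{curl}w)_D=(\operatorname{curl}H,w)_D+\langle H\times n,w_T\rangle_{\partial D}$ for $H,w\in X(D)$.*

*(ii) The space $X(D)\cap H(\operatorname{div},D)$ embeds continuously in $H^{1/2}(D)$, and the normal trace maps it continuously to $L^2(\partial D)$. Smooth fields are dense in it.*

*(iii) Compactly supported solutions of the homogeneous Maxwell equations in $\mathbb R^3$ vanish, and $A_D$ is invertible.*

*(iv) If $u$ solves (2.1) on $D$ with data as above, then $u$ and $\mu^{-1}\operatorname{curl}u$ belong to $X(D')$ for every convex polyhedron $D'\subset D$.*

*References for the proof.* For (i) see [18, Chapter 3], and for (ii) see [8, 9]. For (iii) see [1] and [18, Chapter 4]. Part (iv) is [5, Lemma 2.3 and Corollary 2.5]. ∎

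### 2.2 The parallel Schwarz method

For each direction $m=1,2,3$, cover $\mathbb R$ by intervals $I_i=(t_i^-,t_i^+)$, $1\le i\le N_m$, with
$$-\infty=t_1^-<t_2^-<t_1^+\le t_3^-<t_2^+\le\cdots<t_{N_m}^+=\infty .$$
Thus only consecutive intervals meet; we write $O_i=I_i\cap I_{i+1}$. Let $\{\chi_i\}$ be a smooth nonnegative partition of unity with $\operatorname{supp}\chi_i\subset I_i$. We add a superscript $m$ when the direction matters.

For $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, set
$$\Omega_\alpha=\Omega\cap(I^1_{\alpha_1}\times I^2_{\alpha_2}\times I^3_{\alpha_3}),\qquad \chi_\alpha(x)=\prod_m\chi^m_{\alpha_m}(x_m).$$
This is a *checkerboard decomposition*, and it is a *strip decomposition* if $N_2=N_3=1$. Empty subdomains carry only the zero field.

Let $\alpha[m\to j]$ be $\alpha$ with $\alpha_m$ replaced by $j$. A face of $\Omega_\alpha$ not contained in $\partial\Omega$ is called *artificial*. It lies in a plane $x_m=t^\pm_{\alpha_m}$, and the *neighbour across it* is $\alpha[m\to\alpha_m\pm1]$.

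Let $\mathbb X=\prod_\alpha X(\Omega_\alpha)$. Inner products and squared norms of families are summed over $\alpha$. The volume and boundary $L^2$ norms of a family are written $\|\cdot\|$ and $\|\cdot\|_\partial$. Constants $C$ may depend on $\Omega$, the coefficients, the decomposition, the partition of unity and $k_0$, but not on $k$.

**Definition 2.3 (Parallel Schwarz method).** Let $\mathfrak u^0=0$. Given $\mathfrak u^n=(u^n_\alpha)$, let $u_\alpha^{n+1}$ solve the PDE in (2.1) on $\Omega_\alpha$, with $\operatorname{imp}u_\alpha^{n+1}=g$ on $\partial\Omega_\alpha\cap\partial\Omega$ and
$$\operatorname{imp}u_\alpha^{n+1}=\operatorname{imp}u_\beta^n\quad\text{on each artificial face}.$$
Here $\beta$ is the neighbour across that face, and both traces use the normal of $\Omega_\alpha$.

The iterates are well defined by Lemma 2.2(iii) and (iv). For strips, $\sum_\gamma\chi_\gamma u^n_\gamma=u^n_\beta$ near each artificial face, so this is the method of [5, Definition 2.9]. For checkerboards, the two methods differ only where more than two subdomains overlap.

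We have $\mathfrak u^{n+1}=\mathcal T\mathfrak u^n+\mathfrak u^1$, where $\mathcal T$ denotes one step with $f=0$ and $g=0$. GMRES is applied to
$$(I-\mathcal T)\mathfrak u=\mathfrak u^1, \tag{2.2}$$
which is solved by $\mathfrak u=(u|_{\Omega_\alpha})$. With zero initial guess, its $n$th residual minimises the norm of $q(\mathcal T)\mathfrak u^1$ over polynomials $q$ of degree at most $n$ with $q(1)=1$.

## 3 The error propagation operator and its generating function

### 3.1 Matrix multipliers

An $N_m\times N_m$ matrix function $B(t)$ acts on families in the direction $m$ by
$$(B_mv)_\alpha(x)=\sum_jB_{\alpha_mj}(x_m)\,v_{\alpha[m\to j]}(x),\qquad x\in\Omega_\alpha,$$
where each $v_\beta$ is extended by zero. Multipliers in different directions commute. Unless stated otherwise, derivatives of a family are taken in each $\Omega_\alpha$ separately.

We call $B$ *admissible* if it is smooth and each $B_{ij}$ with $i\ne j$ has compact support in $I_i\cap I_j$. Near a point with $x_m\in I_i\cap I_j$, the domains $\Omega_{\alpha[m\to i]}$ and $\Omega_{\alpha[m\to j]}$ coincide. An admissible multiplier therefore maps $\mathbb X$ to itself, and it commutes with boundary traces and with extension by zero.

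Define
$$\Pi_{ij}(t)=\chi_j(t),\qquad \Gamma_{ij}(t)=\mathbf 1_{I_i}(t)\,\chi_j'(t).$$
The matrices $\Gamma$ and $\Gamma^\top$ are admissible, while $\Pi$ in general is not. Since $\sum_j\chi_j=1$,
$$\Pi_m^2=\Pi_m,\qquad [\partial_l,\Pi_m]=\delta_{lm}\Gamma_m,\qquad \Gamma_m\Pi_m=0,\qquad\Gamma_m^2=0.$$
Consequently, for $\zeta\in\mathbb C$,
$$(\partial_m+\zeta\Gamma_m)(1-\zeta\Pi_m)=(1-\zeta\Pi_m)\partial_m,\qquad (1-\zeta+\zeta\Pi_m)(1-\zeta\Pi_m)=1-\zeta. \tag{3.1}$$

### 3.2 A family of coupled impedance problems

With $\mathbf e_m$ the coordinate vectors, let
$$\operatorname{curl}_\zeta v=\operatorname{curl}v+\zeta\sum_m\mathbf e_m\times\Gamma_mv,\qquad \operatorname{curl}^*_\zeta w=\operatorname{curl}w-\bar\zeta\sum_m\mathbf e_m\times\Gamma_m^\top w .$$
Define $\mathbf A_\zeta:\mathbb X\to\mathbb X'$ by
$$(\mathbf A_\zeta v)(w)=(\mu^{-1}\operatorname{curl}_\zeta v,\operatorname{curl}_\zeta^*w)-k^2(\epsilon v,w)-ik\langle\lambda v_T,w_T\rangle .$$
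Then $\mathbf A_\zeta=\mathbf A+\zeta\mathbf B+\zeta^2\mathbf C$, where $\mathbf A=\operatorname{diag}(A_{\Omega_\alpha})$ and
$$\|\mathbf Bv\|_{\mathbb X'}\le Ck^{-1}\|v\|_{\operatorname{curl}},\qquad\|\mathbf Cv\|_{\mathbb X'}\le Ck^{-2}\|v\|_{\operatorname{curl}} . \tag{3.2}$$

We also use the first-order form of this system. For $U=(E,H)\in\mathbb X^2$, let
$$P_\zeta U=(-ik\epsilon E-\operatorname{curl}_\zeta H,\ -ik\mu H+\operatorname{curl}_\zeta E),\qquad b(U)=H\times n-\lambda E_T .$$
Thus
$$P_\zeta=-ikM+\sum_mJ_m(\partial_m+\zeta\Gamma_m),$$
where $M=\operatorname{diag}(\epsilon,\mu)$, $J_m=J(\mathbf e_m)$, and $J(\xi)$ is the real symmetric matrix $(E,H)\mapsto(-\xi\times H,\xi\times E)$. By Lemma 2.2(i),
$$(H,\operatorname{curl}^*_\zeta w)=(\operatorname{curl}_\zeta H,w)+\langle H\times n,w_T\rangle. \tag{3.3}$$

**Theorem 3.1 (Generating function of the iteration).** *Let $Q_\zeta=\prod_m(1-\zeta+\zeta\Pi_m)$ and, wherever $\mathbf A_\zeta$ is invertible,*
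$$\Phi(\zeta)=Q_\zeta\mathbf A_\zeta^{-1}\mathbf A\mathfrak u^1 .$$
*The Taylor series of $\Phi$ at $0$ is $\sum_n\zeta^n\mathcal T^n\mathfrak u^1$. If $\mathbf A_1$ is invertible, then $\Phi(1)=(u|_{\Omega_\alpha})$.*

*Proof.* We compute with formal power series. All the traces below exist by Lemma 2.2(iv). Let
$$E=\sum_n\zeta^n\mathcal T^n\mathfrak u^1=\sum_n\zeta^n(\mathfrak u^{n+1}-\mathfrak u^n),\qquad U=(E,(ik\mu)^{-1}\operatorname{curl}E).$$
By Definition 2.3, $P_0U=(-f/(ik),0)$ in each subdomain, and $b(U)=g/(ik)$ on $\partial\Omega$. Near an artificial face normal to $\mathbf e_m$, $(\Pi_mU)_\alpha$ is the field of the neighbour across that face. Hence $b((1-\zeta\Pi_m)U)=0$ on such faces.

Put $V=\prod_m(1-\zeta\Pi_m)U$. For $l\ne m$, the multiplier $\Pi_l$ only combines components with the same index $\alpha_m$. Therefore $b(V)=0$ on all artificial faces. Each $\Pi_m$ fixes the restrictions of a single function, so (3.1) gives
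$$P_\zeta V=(1-\zeta)^3(-f/(ik),0),\qquad b(V)=(1-\zeta)^3g/(ik)\ \text{ on }\partial\Omega .$$
By (3.3), the electric part $v$ of $V$ satisfies $\mathbf A_\zeta v=(1-\zeta)^3\mathbf A\mathfrak u^1$. By (3.1), $Q_\zeta v=(1-\zeta)^3E$. This proves the first claim.

Now let $\mathbf A_1v=\mathbf A\mathfrak u^1$ and $\tilde u=\sum_\alpha\chi_\alpha v_\alpha$, so that $Q_1v=(\tilde u|_{\Omega_\alpha})$. Since $\sum_i\chi_i\Gamma_{ij}=\chi_j'$, for $w\in X(\Omega)$ we have
$$\operatorname{curl}_1^*\big((\chi_\alpha w)_\alpha\big)=(\chi_\alpha\operatorname{curl}w)_\alpha,\qquad\sum_\alpha\chi_\alpha(\operatorname{curl}_1v)_\alpha=\operatorname{curl}\tilde u .$$
Testing with the family $(\chi_\alpha w)$, which vanishes on the artificial faces, gives $a_\Omega(\tilde u,w)=F(w)$. Hence $\tilde u=u$. ∎

## 4 Convergence for strip and checkerboard decompositions

**Theorem 4.1 (Wavenumber-independent convergence).** *There exist $C>0$, $\theta\in(0,1)$ and polynomials $q_n(z)=\sum_{j\le n}q_{n,j}z^j$ with $q_n(1)=1$ such that, for all $k\ge k_0$, all data $f,g$ and all $n\ge0$,*
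$$\|q_n(\mathcal T)\mathfrak u^1\|_{\operatorname{curl}}+\Big\|(u|_{\Omega_\alpha})-\sum_{j\le n}q_{n,j}\mathfrak u^j\Big\|_{\operatorname{curl}}\le C\theta^n\|\mathfrak u^1\|_{\operatorname{curl}} .$$
*In particular, the residuals $r_n$ of GMRES applied to (2.2) in this norm, with zero initial guess, satisfy $\|r_n\|_{\operatorname{curl}}\le C\theta^n\|r_0\|_{\operatorname{curl}}$.*

The key ingredient is the following bound.

**Theorem 4.2 (Uniform invertibility near $[0,1]$).** *There exist $C,\delta>0$ such that $\mathbf A_\zeta$ is invertible, with $\|\mathbf A_\zeta^{-1}\|_{\mathbb X'\to\mathbb X}\le Ck$, for all $k\ge k_0$ and all $\zeta$ in*
$$K_\delta=\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,[0,1])\le\delta\}.$$

We deduce Theorem 4.1 from this bound in §4.1, and prove the bound in §§4.2–4.4.

### 4.1 From analytic continuation to convergence

**Lemma 4.3 (Polynomial acceleration).** *Given $\delta>0$, there exist $C>0$, $\theta\in(0,1)$ and polynomials $q_n$ of degree at most $n$, with $q_n(1)=1$, such that the following holds. Let $\Phi$ be holomorphic near $K_\delta$ with values in a Banach space, let $d^j$ be its Taylor coefficients at $0$, and let $s^j=d^0+\dots+d^{j-1}$. Then*
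$$\Big\|\sum_jq_{n,j}d^j\Big\|+\Big\|\Phi(1)-\sum_jq_{n,j}s^j\Big\|\le C\theta^n\max_{K_\delta}\|\Phi\|.$$

*Proof.* The set $\mathcal E=\{0\}\cup\{z\neq0:1/z\notin\operatorname{int}K_\delta\}$ is compact, has connected complement and does not contain $1$. By Runge's theorem, $(1-z)^{-1}$ can be approximated uniformly on $\mathcal E$ by polynomials $r$. Hence some $q(z)=1-(1-z)r(z)$ satisfies $|q|\le1/2$ on $\mathcal E$. Take $q_n=q^{\lfloor n/\deg q\rfloor}$.

The first term is bounded using
$$\sum_jq_{n,j}d^j=\frac1{2\pi i}\oint_{\partial K_\delta}q_n(1/\zeta)\,\Phi(\zeta)\,\frac{d\zeta}\zeta .$$
For the second, apply the same formula to $(\Phi(1)-\zeta\Phi(\zeta))/(1-\zeta)$. This function is holomorphic near $K_\delta$ and has Taylor coefficients $\Phi(1)-s^j$. ∎

*Proof of Theorem 4.1 using Theorem 4.2.* The function in Theorem 3.1 can be written as
$$\Phi(\zeta)=Q_\zeta\big(\mathfrak u^1-\mathbf A_\zeta^{-1}(\zeta\mathbf B+\zeta^2\mathbf C)\mathfrak u^1\big).$$
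The operator $Q_\zeta$ is bounded in $\|\cdot\|_{\operatorname{curl}}$ uniformly in $k$. By (3.2) and Theorem 4.2, $\Phi$ is holomorphic near $K_\delta$ and $\|\Phi\|_{\operatorname{curl}}\le C\|\mathfrak u^1\|_{\operatorname{curl}}$ on $K_\delta$. Now apply Lemma 4.3, with $d^j=\mathcal T^j\mathfrak u^1$ and $s^j=\mathfrak u^j$. ∎

### 4.2 Making the coupling antisymmetric

The next lemma is where we use that $\zeta$ is real.

**Lemma 4.4 (Symmetriser).** *Let $0\le\zeta<1$. In each direction there is a real admissible matrix function $S$, with admissible inverse, such that*
$$S\Big(\frac d{dt}+\zeta\Gamma\Big)S^{-1}=\frac d{dt}+\omega,$$
*where $\omega$ is real, antisymmetric, admissible and compactly supported.*

*Proof.* Define a symmetric matrix $G(t)$ as follows. If $t$ lies only in $I_i$, then $G(t)$ is diagonal, with $i$th entry $1+\zeta$ and all other entries $1-\zeta$. If $t\in O_i$, then $G(t)$ equals $1-\zeta$ times the identity on the coordinates other than $i,i+1$. On these two coordinates it equals
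$$\tfrac12\big(ss^\top+(1-\zeta^2)dd^\top\big),\qquad s=\begin{pmatrix}1-\zeta+2\zeta\chi_i\\1-\zeta+2\zeta\chi_{i+1}\end{pmatrix},\quad d=\begin{pmatrix}-1\\1\end{pmatrix}.$$
This block is $\operatorname{diag}(1+\zeta,1-\zeta)$ where $\chi_i=1$, and $\operatorname{diag}(1-\zeta,1+\zeta)$ where $\chi_{i+1}=1$. Hence $G$ is smooth and admissible.

With $o=(1,1)^\top$ we have $o^\top s=2$ and $o^\top d=0$. Thus $s$ and $d$ are independent, and $G$ is positive definite. On $O_i$, the only nonzero block of $\Gamma$ is $\chi_{i+1}'\,od^\top$. Therefore $s'=2\zeta\chi'_{i+1}d=\zeta\Gamma^\top s$ and $\Gamma^\top d=0$, which gives
$$G'=\zeta(\Gamma^\top G+G\Gamma).$$
Take $S=G^{1/2}$, so that $\omega=\zeta S\Gamma S^{-1}-S'S^{-1}$. Then
$$S(\omega+\omega^\top)S=\zeta(G\Gamma+\Gamma^\top G)-G'=0 .$$
The support properties follow from the block structure. ∎

With $\mathbf S=S_1S_2S_3$, we obtain
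$$\mathbf SP_\zeta\mathbf S^{-1}=P_0+W,\qquad W=\sum_mJ_m\omega_m,\qquad b(\mathbf SU)=\mathbf S\,b(U). \tag{4.1}$$
Here $J_m$ is symmetric and acts on the field components, while $\omega_m$ is antisymmetric and acts on the subdomain index. Hence $W$ is real and antisymmetric. For $Z=(E,H)\in\mathbb X^2$, Lemma 2.2(i) now gives the energy identity
$$\operatorname{Re}\big((P_0+W)Z,Z\big)=\langle\lambda E_T,E_T\rangle+\operatorname{Re}\langle b(Z),E_T\rangle .$$
Since $H\times n=\lambda E_T+b(Z)$, it follows that $Z_T=(E_T,H_T)$ satisfies
$$\|Z_T\|_\partial^2\le C\big(\|(P_0+W)Z\|\,\|Z\|+\|b(Z)\|_\partial^2\big). \tag{4.2}$$
This controls the tangential traces of both fields on every face, including the artificial ones.

### 4.3 Fields do not concentrate at the faces

To pass from traces to volume norms we need the following lemma. Its second step uses a Rellich identity of the kind in [6].

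**Lemma 4.5 (Non-concentration).** *Let $D$ be a convex polyhedron. There is $\psi\in C_c^\infty(\mathbb R^3)$ such that, with $\Psi=\psi(-ik^{-1}\nabla)$, the following holds. Let $U\in X(D)^2$ be extended by zero, and let $\mathcal N=\|U\|_D+\|P_0U\|_D+\|U_T\|_{\partial D}$. Then*
$$\|U-\Psi U\|_{\mathbb R^3}\le Ck^{-1/2}\mathcal N,\qquad \|U\|_{\{\operatorname{dist}(x,\Sigma)\le R/k\}}\le C_Rk^{-1/2}\mathcal N \tag{4.3}$$
*for every $R>0$ and every plane $\Sigma$ containing a face of $D$.*

*Proof.* Write $U=(E,H)$ and $P_0U=(f_1,f_2)$.

*Step 1: removing gradients.* Let $\phi\in H_0^1(D)$ solve
$$(\epsilon\nabla\phi,\nabla\phi')=(\epsilon E,\nabla\phi')=ik^{-1}(f_1,\nabla\phi')\quad\text{for all }\phi'\in H^1_0(D).$$
Then $\|\nabla\phi\|\le Ck^{-1}\mathcal N$. Subtract $\nabla\phi$ from $E$, and treat $H$ in the same way. This changes $U$ by $O(k^{-1}\mathcal N)$, leaves $U_T$ unchanged, and increases $\mathcal N$ by at most a constant factor. We may thus assume that $\operatorname{div}(\epsilon E)=\operatorname{div}(\mu H)=0$ in $D$. In particular, $|\operatorname{div}E|+|\operatorname{div}H|\le C|U|$.

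*Step 2: normal traces.* Let $y=x-x_0$ with $x_0\in D$, so that $y\cdot n$ is bounded below by a positive constant on $\partial D$. For smooth $v$,
$$\operatorname{div}\big(|v|^2y-2\operatorname{Re}((y\cdot\bar v)v)\big)=|v|^2-2\operatorname{Re}\big((y\cdot\bar v)\operatorname{div}v+y\cdot(\operatorname{curl}v\times\bar v)\big).$$
Multiplying by a smooth weight $\sigma$ and integrating gives
$$\begin{aligned}&\int_{\partial D}\sigma\Big[(y\cdot n)(|v_T|^2-|v\cdot n|^2)-2\operatorname{Re}\big((y\cdot\bar v_T)(v\cdot n)\big)\Big]\\&\qquad=-2\operatorname{Re}\int_D\sigma\,y\cdot(\operatorname{curl}v\times\bar v)+O\big(\|v\|^2+\|v\|\|\operatorname{div}v\|\big).\end{aligned}$$
By Lemma 2.2(ii), we may take $(\sigma,v)=(\epsilon,E)$ and $(\sigma,v)=(\mu,H)$, and add the results. The terms containing $k$ are
$$-2\operatorname{Re}\int_Dik\epsilon\mu\;y\cdot(H\times\bar E-E\times\bar H)=0,$$
because $H\times\bar E-E\times\bar H$ is real. The other volume terms are $O(\mathcal N^2)$. Hence $\|E\cdot n\|_{\partial D}+\|H\cdot n\|_{\partial D}\le C\mathcal N$.

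*Step 3: high frequencies.* As distributions in $\mathbb R^3$,
$$\operatorname{curl}E=ik\mu H+r_1,\quad\operatorname{curl}H=-ik\epsilon E+r_2,\quad\operatorname{div}E=r_3,\quad\operatorname{div}H=r_4 .\tag{4.4}$$
Each $r_j$ is the sum of an $L^2$ function and an $L^2$ density on $\partial D$, both of norm at most $C\mathcal N$. The trace inequality
$$\|\phi\|_{\partial D}^2\le C(k\|\phi\|^2+k^{-1}\|\nabla\phi\|^2) \tag{4.5}$$
gives, by duality, $\|(k^2+|\xi|^2)^{-1/2}\hat r_j\|\le Ck^{-1/2}\mathcal N$.

Choose $0\le\psi\le1$ with $\psi=1$ on $|\xi|\le\Lambda$, where $\Lambda=2\max(1,\sup\epsilon,\sup\mu)$. The commutators of $\Psi$ with $\epsilon$ and $\mu$ are $O(k^{-1})$ on $L^2$. Hence $U^\flat=\Psi U$ and $U^\sharp=U-U^\flat$ both satisfy (4.4), with remainders obeying the same bound.

The Fourier transform of $U^\sharp$ is supported in $|\xi|\ge\Lambda k$. Since $|\xi|^2|\hat v|^2=|\xi\times\hat v|^2+|\xi\cdot\hat v|^2$, we get
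$$\|U^\sharp\|\le\tfrac12\|U^\sharp\|+Ck^{-1/2}\mathcal N .$$
This is the first bound in (4.3).

*Step 4: the layer.* Choose coordinates with $\Sigma=\{x_1=0\}$ and $D\subset\{x_1>0\}$. Let $\varphi(t)=\|U^\flat(t,\cdot)\|_{\mathbb R^2}$.

For any field $v$, $\partial_1v$ is a linear combination of $\operatorname{curl}v$, $\operatorname{div}v$, $\partial_2v$ and $\partial_3v$. The frequencies of $U^\flat$ are $O(k)$, and its remainders in (4.4) have $L^2$ norm at most $Ck^{1/2}\mathcal N$. Therefore
$$|\varphi'|\le Ck\varphi+\varrho,\qquad\|\varrho\|_{L^2(\mathbb R)}\le Ck^{1/2}\mathcal N .$$
For $x_1<0$ we have $U^\flat=-U^\sharp$. By Step 3, $\varphi(t_0)\le C\mathcal N$ for some $t_0\in(-1/k,0)$. Gronwall's inequality then gives $\varphi\le C_R\mathcal N$ on $[0,R/k]$. Integrating this bound and adding the bound on $U^\sharp$ completes the proof. ∎

### 4.4 Proof of Theorem 4.2

The next proof follows the defect-measure approach to nontrapping estimates [4], with the matrix-valued measures of [13]. Because of (4.2) and Lemma 4.5, no analysis of reflected or glancing rays, edges or corners is needed.

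**Proposition 4.6 (Estimate for antisymmetric coupling).** *Let $W$ be as in (4.1), for a fixed $\zeta\in[0,1)$. Then, for all $k\ge k_0$ and $Z\in\mathbb X^2$,*
$$\|Z\|+\|Z_T\|_\partial\le C\big(\|(P_0+W)Z\|+\|b(Z)\|_\partial\big).$$

*Proof.* By (4.2), it suffices to bound $\|Z\|$. If this fails, there are sequences $k$ and $Z$, whose index we suppress, with
$$\|Z\|=1,\qquad r:=(P_0+W)Z\to0,\qquad b(Z)\to0.$$
By (4.2), $\|Z_T\|_\partial\to0$. After extension by zero,
$$\Big(-ikM+\sum_mJ_m\partial_m+W\Big)Z=r+\sigma\quad\text{in }\mathbb R^3. \tag{4.6}$$
Here $\sigma_\alpha$ is the surface measure on $\partial\Omega_\alpha$ with density $-J(n)Z_\alpha$. This density involves only tangential traces, so it tends to zero in $L^2$. Passing to a subsequence, we are in one of two cases.

*Case 1: $k\to\infty$.* Let $\hbar=1/k$, $Y=M^{1/2}Z$ and
$$L=-i\hbar M^{-1/2}\Big(\sum_mJ_m\partial_m+W\Big)M^{-1/2}.$$
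The operator $L$ is formally self-adjoint, with semiclassical principal symbol $L_0=c(x)J(\xi)$. Equation (4.6) reads
$$(L-1)Y=-i\hbar M^{-1/2}(r+\sigma). \tag{4.7}$$

Let $\operatorname{Op}$ denote semiclassical Weyl quantisation [21]. Along a subsequence, there is a nonnegative Hermitian matrix-valued measure $\nu$ such that
$$(\operatorname{Op}(\phi)Y,Y)\to\int\operatorname{tr}(\phi\,d\nu)$$
for all Schwartz matrix symbols $\phi$ [13, §1]. This measure is supported over $\overline\Omega$.

Lemma 4.5 applies to each $Z_\alpha$ with $\mathcal N\le C$. Hence $\|Y-\Psi Y\|\to0$. Since $\|Y\|$ is bounded below, $\nu\ne0$.

By (4.5) and (4.7), $\operatorname{Op}(\phi)(L-1)Y=O(\hbar^{1/2})$ in $L^2$. Thus $(L_0-1)\nu=0$. The eigenvalues of $L_0$ are $0$ and $\pm p$. Therefore $\nu$ is supported in $\{p=1\}$ and $\nu=\pi\nu\pi$, where $\pi$ is the orthogonal projection onto the eigenspace of $L_0$ for the eigenvalue $p$.

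Now let $\phi=\phi_1(x)\phi_2(\xi)$ be real and scalar, with $\phi_1,\hat\phi_2\in C_c^\infty$. The kernel of $\operatorname{Op}(\phi)$ is smooth, bounded by $C\hbar^{-3}$, and supported in $|x-y|\le R\hbar$ for some $R$. For a plane $\Sigma$ containing a face of $\Omega_\alpha$, Schur's test and (4.3) give
$$\|\operatorname{Op}(\phi)Y_\alpha\|_\Sigma\le C\hbar^{-1/2}\|Y_\alpha\|_{\{\operatorname{dist}(x,\Sigma)\le R\hbar\}}\le C .$$
Since $\phi$ is scalar, $\sigma_\alpha$ is paired only with $\operatorname{Op}(\phi)Y_\alpha$. So (4.7) gives $\hbar^{-1}((L-1)Y,\operatorname{Op}(\phi)Y)\to0$. Taking imaginary parts,
$$0=\lim\frac i\hbar\big([L,\operatorname{Op}(\phi)]Y,Y\big)=\int\operatorname{tr}\big(\{L_0,\phi\}\,d\nu\big)=\int\{p,\phi\}\,d(\operatorname{tr}\nu).$$
The last equality uses $\pi(\partial L_0)\pi=(\partial p)\pi$ for any first derivative $\partial$, which follows by differentiating $L_0\pi=p\pi$.

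Linear combinations of these $\phi$ approximate every real smooth function in $C^1$ on compact sets. Hence $\operatorname{tr}\nu$ is invariant under the flow of $p$. Its support is then a nonempty union of complete trajectories lying over $\overline\Omega$, contradicting Assumption 2.1.

*Case 2: $k\to k_*<\infty$.* Write $Z=(E,H)$. The equation bounds $\operatorname{curl}E$ and $\operatorname{curl}H$ in $L^2$. The components of $WZ$ are sums of terms $w\times E_\beta$ or $w\times H_\beta$ with $w$ smooth, so their divergences are bounded in $L^2$.

As in Step 1 of Lemma 4.5, subtract from $E_\alpha$ and $H_\alpha$ the gradients of $H_0^1(\Omega_\alpha)$ functions that remove the contribution of $r$ to $\operatorname{div}(\epsilon E_\alpha)$ and $\operatorname{div}(\mu H_\alpha)$. These gradients are $O(\|r\|)$, and the remaining fields are bounded in $X(\Omega_\alpha)\cap H(\operatorname{div},\Omega_\alpha)$.

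By Lemma 2.2(ii), a subsequence converges in $L^2$ to some $Z_*$ of norm one. It has compact support and solves (4.6) with $k=k_*$ and zero right-hand side. In each direction, let the matrix $V(t)$ solve $V'=V\omega$ with $V(0)=I$. Each component of
$$\big(V^1(x_1)\otimes V^2(x_2)\otimes V^3(x_3)\big)Z_*$$
is a compactly supported solution of the homogeneous Maxwell equations. By Lemma 2.2(iii), $Z_*=0$, a contradiction. ∎

Assumption 2.1 passes to subsets of $\Omega$. Proposition 4.6 therefore also holds, with $W=0$, on any single convex polyhedron $D\subset\Omega$.

**Proposition 4.7 (Estimate on the closed interval).** *For each $\zeta\in[0,1]$ there is $C_\zeta$ such that, for all $k\ge k_0$ and $U\in\mathbb X^2$,*
$$\|U\|+\|U_T\|_\partial\le C_\zeta\big(\|P_\zeta U\|+\|b(U)\|_\partial\big).$$

*Proof.* For $\zeta<1$, apply Proposition 4.6 to $\mathbf SU$. At $\zeta=1$ the symmetriser degenerates, but the system becomes triangular.

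In each direction put $O_0=\mathbb R$, and let $\mathsf e_i$ be the coordinate row vectors of $\mathbb R^{N_m}$. Define
$$\ell_0=(\chi_1,\dots,\chi_{N_m})\ \text{ on }O_0,\qquad \ell_i=\mathsf e_{i+1}-\mathsf e_i+(\chi_i-\chi_{i+1})\ell_0\ \text{ on }O_i\quad(1\le i<N_m).$$
Then
$$\ell_0'=\ell_0\Gamma,\qquad\ell_i'=\ell_i\Gamma+2\chi_i'\ell_0 .\tag{4.8}$$
Also, $\ell_i=\mathsf e_{i+1}$ near the left end $t^-_{i+1}$ of $O_i$, and $\ell_i=-\mathsf e_i$ near its right end $t_i^+$.

For $0\le\gamma_m<N_m$, set
$$D_\gamma=\Omega\cap(O^1_{\gamma_1}\times O^2_{\gamma_2}\times O^3_{\gamma_3}),\qquad \ell_\gamma=\ell^1_{\gamma_1}\otimes\ell^2_{\gamma_2}\otimes\ell^3_{\gamma_3},\qquad Y_\gamma=\ell_\gamma U\ \text{ on }D_\gamma .$$
The coefficient of $U_\alpha$ in $Y_\gamma$ vanishes near any face of $\Omega_\alpha$ that cuts $D_\gamma$. On $\partial D_\gamma$, it is nonzero only where $\partial D_\gamma$ and $\partial\Omega_\alpha$ coincide and have the same normal. Hence $Y_\gamma\in X(D_\gamma)^2$ and $\|b(Y_\gamma)\|_{\partial D_\gamma}\le C\|b(U)\|_\partial$.

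By (4.8),
$$P_0Y_\gamma=\ell_\gamma P_1U+2\sum_{m:\,\gamma_m\ne0}(\chi^m_{\gamma_m})'\,J_mY_{\gamma[m\to0]} .$$
Apply Proposition 4.6 on $D_\gamma$, and use induction on the number of nonzero entries of $\gamma$. This gives $\|Y_\gamma\|\le C(\|P_1U\|+\|b(U)\|_\partial)$ for all $\gamma$.

On $O_i$ with $i\ge1$, the rows $\ell_0,\ell_i$ have determinant one in the coordinates $i,i+1$. Outside the overlaps, $\ell_0$ selects the only coordinate present. Thus $\|U\|\le C\sum_\gamma\|Y_\gamma\|$. Finally, the trace is bounded by (4.2) with $W=0$, since $\|P_0U\|\le\|P_1U\|+C\|U\|$. ∎

*Proof of Theorem 4.2.* Fix $\zeta\in[0,1]$ and $v\in\mathbb X$. The norm $\|w\|_{\mathbb X}$ is equivalent, uniformly in $k$, to the $L^2$ norm of $(kw,\operatorname{curl}^*_\zeta w,k^{1/2}w_T)$. By the Riesz theorem,
$$(\mathbf A_\zeta v)(w)=k(f_1,w)+(f_2,\operatorname{curl}_\zeta^*w)+k^{1/2}\langle g_1,w_T\rangle,$$
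with $g_1$ tangential and $\|f_1\|+\|f_2\|+\|g_1\|_\partial\le C\|\mathbf A_\zeta v\|_{\mathbb X'}$.

Let $U=(v,H)$ with $H=(ik)^{-1}(\mu^{-1}\operatorname{curl}_\zeta v-f_2)$. Testing first with compactly supported fields and then with all smooth fields shows that $U\in\mathbb X^2$ and
$$P_\zeta U=(if_1,\mu f_2),\qquad b(U)=-ik^{-1/2}g_1 .$$
Proposition 4.7 then gives $\|v\|_{\mathbb X}\le C_\zeta k\|\mathbf A_\zeta v\|_{\mathbb X'}$.

By (3.2), $\|\mathbf A_\zeta-\mathbf A_{\zeta'}\|\le Ck^{-1}|\zeta-\zeta'|$ on bounded sets. The estimate therefore persists on a disc around $\zeta$ whose radius is independent of $k$. By compactness, it holds with a single constant on some $K_\delta$. Since $\mathbf A_0$ is invertible and $K_\delta$ is connected, the method of continuity shows that $\mathbf A_\zeta$ is invertible throughout $K_\delta$. ∎

## 5 The discrete method and RAS-imp

### 5.1 Definition of the method

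Consider shape-regular tetrahedral meshes of width $h$ that resolve the subdomains. Constants may now also depend on the shape regularity. We assume that $2h<\operatorname{dist}(\operatorname{supp}\chi_i,\mathbb R\setminus I_i)$ for all $i$ and all directions.

Let $X_h(D)$ be the lowest-order Nédélec space of the first kind, with edge basis $\{\phi_e\}$. Let $x_e$ be the midpoint of the edge $e$, and put $\mathbb X_h=\prod_\alpha X_h(\Omega_\alpha)$. Let $A_h$ and $\mathbf A_h$ be the Galerkin matrices of $A_\Omega$ and $\mathbf A$, and let $F_h$ be the load vector.

On coefficient vectors, let $\mathbf R$ be restriction to the subdomains, and let
$$(\widetilde{\mathbf R}^\top v)_e=\sum_\alpha\chi_\alpha(x_e)v_{\alpha,e}.$$
Thus $\widetilde{\mathbf R}^\top\mathbf R=I$. When $\mathbf A_h$ is invertible, the RAS-imp preconditioner of [5, §5.2] is
$$B_h^{-1}=\widetilde{\mathbf R}^\top\mathbf A_h^{-1}\mathbf R .$$

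Define a sparse coupling matrix $\mathbf B_h$ by
$$(\mathbf A_h+\mathbf B_h)_{(\alpha,e),(\beta,e')}=a_{\Omega_\alpha}(\phi_{e'},\phi_e)\,\Theta_{\alpha\beta}(x_e,x_{e'}),$$
where
$$\Theta_{\alpha\beta}(x,y)=\prod_m\big(\delta_{\alpha_m\beta_m}+\chi^m_{\beta_m}(y_m)-\chi^m_{\beta_m}(x_m)\big).$$
With $\mathbf K_h=-\mathbf B_h\mathbf A_h^{-1}$, the discrete method is GMRES applied to
$$(I-\mathbf K_h)\mathbf r=\mathbf RF_h,\qquad\text{followed by}\qquad u_h=\widetilde{\mathbf R}^\top\mathbf A_h^{-1}\mathbf r . \tag{5.1}$$
Each step requires one impedance solve per subdomain.

**Lemma 5.1 (Consistency, and relation to RAS-imp).** *If $\mathbf r$ solves (5.1), then $A_hu_h=F_h$. For a strip decomposition,*
$$\mathbf K_h\mathbf R=\mathbf R\,(I-A_hB_h^{-1}).$$

*Proof.* If $\chi_\alpha(x_e)\ne0$, then $a_{\Omega_\alpha}(\phi_{e'},\phi_e)=a_\Omega(\phi_{e'},\phi_e)$. Moreover, $\sum_\alpha\chi_\alpha(x)\Theta_{\alpha\beta}(x,y)=\chi_\beta(y)$. Hence
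$$\widetilde{\mathbf R}^\top(\mathbf A_h+\mathbf B_h)=A_h\widetilde{\mathbf R}^\top .$$
This gives the first claim, and also $I-A_hB_h^{-1}=\widetilde{\mathbf R}^\top\mathbf K_h\mathbf R$.

For strips, the entries of $\mathbf B_h$ are $a_{\Omega_\alpha}(\phi_{e'},\phi_e)(\chi_\beta(x_{e'})-\chi_\beta(x_e))$. The second factor vanishes near all artificial faces, so $a_{\Omega_\alpha}$ can be replaced by $a_\Omega$. The entries are thus independent of $\alpha$; that is, $\mathbf R\widetilde{\mathbf R}^\top\mathbf B_h=\mathbf B_h$. The second claim follows. ∎

**Lemma 5.2 (Approximation of the coupling).** *For $v,w\in\mathbb X_h$,*
$$|((\mathbf B_h-\mathbf B-\mathbf C)v)(w)|\le Ch\|v\|_{\mathbb X}\|w\|_{\mathbb X}.$$

*Proof.* For a smooth function $\sigma$, let $\sigma^hv=\sum_e\sigma(x_e)v_e\phi_e$. On an element $K$, subtracting a constant from $\sigma$ and scaling give $\|\sigma^hv-\sigma v\|_K\le Ch\|v\|_K$. The same holds for tangential traces on faces. We also have
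$$\|\operatorname{curl}(\sigma^hv-\sigma v)\|_K\le Ch(\|v\|_K+\|\operatorname{curl}v\|_K). \tag{5.2}$$
To see this, suppose first that $\sigma$ is affine. The tangential component of $v$ is constant on each edge, so $\sigma^hv$ is the edge interpolant of $\sigma v$. Its curl is the Raviart–Thomas interpolant of $\nabla\sigma\times v+\sigma\operatorname{curl}v$. The gradient of this field is bounded by $C|\operatorname{curl}v|$, because $v|_K$ has the form $v_0+v_1\times x$. This proves (5.2) for affine $\sigma$. For general $\sigma$, the Taylor remainder contributes $O(h\|v\|_K)$, by an inverse inequality.

Now assemble the $(\alpha,\beta)$ block of $\mathbf A_h+\mathbf B_h$ by elements and faces. Only elements in $\Omega_\alpha\cap\Omega_\beta$ and faces in $\partial\Omega_\alpha\cap\partial\Omega_\beta$ contribute, since a factor of $\Theta_{\alpha\beta}$ vanishes on the others.

Expand $\Theta_{\alpha\beta}(x,y)$ as a finite sum of products $\tau(x)\sigma(y)$. The block is then a sum of forms evaluated at $(\sigma^hv_\beta,\tau^hw_\alpha)$. By the estimates above, replacing these arguments by $(\sigma v_\beta,\tau w_\alpha)$ causes an error of at most $Ch\|v\|_{\mathbb X}\|w\|_{\mathbb X}$.

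By the product rule, the resulting form depends only on the following values at $y=x$:
$$\Theta=I,\qquad\partial_{y_m}\Theta=\Gamma_m,\qquad\partial_{x_l}\Theta=-\Gamma_l,\qquad\partial_{x_l}\partial_{y_m}\Theta=-\Gamma_l\Gamma_m .$$
It is therefore the form of $\mathbf A_1=\mathbf A+\mathbf B+\mathbf C$. ∎

### 5.2 Convergence

Let $\mathbf A_h^{-1}$ act on $\mathbb X'$ by restricting functionals to $\mathbb X_h$. Since $\|\mathbf A^{-1}\|\le Ck$, we measure the accuracy of the subdomain solves by
$$\eta(k,h)=k^{-1}\|\mathbf A^{-1}-\mathbf A_h^{-1}\|_{\mathbb X'\to\mathbb X},$$
with $\eta=\infty$ if $\mathbf A_h$ is singular.

**Theorem 5.3 (Convergence independent of $k$ and $h$).** *There exist $\eta_0,C>0$, $\theta\in(0,1)$ and polynomials $q_n$ of degree at most $n$, with $q_n(1)=1$, such that the following holds. If*
$$k^{-1}+kh+\eta(k,h)\le\eta_0, \tag{5.3}$$
*then $A_h$ is invertible and*
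$$\|q_n(\mathbf K_h)\|_{\mathbb X_h'\to\mathbb X_h'}\le C\theta^n .$$
*In particular, for a strip decomposition, GMRES for $A_hu_h=F_h$, right-preconditioned by RAS-imp and run in the norm $\|r\|_*=\|\mathbf Rr\|_{\mathbb X_h'}$, satisfies $\|r_n\|_*\le C\theta^n\|r_0\|_*$ for every initial guess.*

*Proof.* Let $\zeta\in[0,1]$ and $v\in\mathbb X_h$. By Theorem 4.2 and (3.2), the operator $\mathbf A_\zeta^{-1}\mathbf A=I-\mathbf A_\zeta^{-1}(\zeta\mathbf B+\zeta^2\mathbf C)$ is uniformly bounded. Hence
$$\|v\|_{\mathbb X}\le C\|v+\mathbf A^{-1}(\zeta\mathbf B+\zeta^2\mathbf C)v\|_{\mathbb X}.$$
If $\eta_0\le1$, then $\|\mathbf A_h^{-1}\|\le Ck$ and, by Lemma 5.2, $\|\mathbf B_h\|\le Ck^{-1}$. Lemma 5.2 and (3.2) also give
$$\|\mathbf A^{-1}(\zeta\mathbf B+\zeta^2\mathbf C)v-\zeta\mathbf A_h^{-1}\mathbf B_hv\|_{\mathbb X}\le C(k^{-1}+kh+\eta)\|v\|_{\mathbb X}.$$
For small $\eta_0$, the operator $I+\zeta\mathbf A_h^{-1}\mathbf B_h$ therefore has a uniformly bounded inverse on the finite-dimensional space $\mathbb X_h$. It follows that
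$$(I-\zeta\mathbf K_h)^{-1}=I-\zeta\mathbf B_h(I+\zeta\mathbf A_h^{-1}\mathbf B_h)^{-1}\mathbf A_h^{-1}$$
is uniformly bounded for $\zeta\in[0,1]$.

Since $\|\mathbf K_h\|\le C$, this bound extends to $K_\delta$ for some $\delta$ independent of $k$ and $h$. Apply Lemma 4.3 to $\Phi(\zeta)=(I-\zeta\mathbf K_h)^{-1}$ to bound $q_n(\mathbf K_h)$.

Taking $\zeta=1$ shows that (5.1) is solvable for every $F_h$. By Lemma 5.1, $A_h$ is surjective and hence invertible. The statement for strips also follows from Lemma 5.1. ∎

Since the bound is in operator norm, restarted GMRES also converges uniformly, with a restart length independent of $k$ and $h$. On quasi-uniform meshes, the norms above are equivalent to Euclidean norms up to powers of $h$. Euclidean GMRES thus reaches a relative tolerance $\tau$ in $O(\log(1/h)+\log(1/\tau))$ steps.

We finally show that (5.3) holds for every sufficiently large $k$ once the mesh is fine enough.

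**Lemma 5.4 (The mesh condition can be met).** *On quasi-uniform meshes, $\limsup_{h\to0}\eta(k,h)\le Ck^{-1}$.*

*Proof.* Fix $k$ and $D=\Omega_\alpha$. Write $A=A_D$, and let $A_{D,h}$ be its Galerkin operator. For $v_h\in X_h(D)$, use the $L^2$-orthogonal splitting $v_h=z_h+\nabla\psi_h$. Here $\psi_h$ is continuous, piecewise linear and zero on $\partial D$, and $z_h$ is orthogonal to all such gradients.

Testing with $\nabla\psi_h$ gives $k\|\nabla\psi_h\|\le C(\|A_{D,h}v_h\|_{X_h'}+k\|z_h\|)$. Testing with $v_h$ then gives
$$\|v_h\|_{X(D)}\le C\big(\|A_{D,h}v_h\|_{X_h'}+k\|z_h\|\big), \tag{5.4}$$
with $C$ independent of $k$ and $h$.

The discrete compactness property [18, §7.3] states that any such sequence $z_h$ that is bounded in $X(D)$, with $h\to0$, has a subsequence converging in $L^2$. If $v_h\rightharpoonup0$ in $X(D)$, then $\|z_h\|^2=(v_h,z_h)\to0$, and so
$$\limsup\|v_h\|_{X(D)}\le C\limsup\|A_{D,h}v_h\|_{X_h'} . \tag{5.5}$$
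The same argument applies to $A$ and weakly null sequences in $X(D)$, using Lemma 2.2(ii).

Suppose that $\|v_h\|_{X(D)}=1$ and $A_{D,h}v_h\to0$. By Lemma 2.2(i), every weak limit of $v_h$ solves $Av=0$, and so is zero. This contradicts (5.5). Thus $A_{D,h}^{-1}$ exists and is bounded as $h\to0$, and it converges strongly to $A^{-1}$.

Now let $G_h$ be functionals of norm one in $X(D)'$, and pass to a subsequence with $G_h\rightharpoonup G$. Then $(A^{-1}-A_{D,h}^{-1})G\to0$. Both $A^{-1}(G_h-G)$ and $A_{D,h}^{-1}(G_h-G)$ tend weakly to zero, so (5.5) and its continuous version apply to them. Hence $\limsup\|(A^{-1}-A_{D,h}^{-1})G_h\|_{X(D)}\le C$, with $C$ independent of $k$. ∎

## 6 Divergence of the unaccelerated iteration

We consider the two-dimensional problem used in the experiments of [5, §7], with $\Omega=(0,1)^2$ and $\epsilon=\mu=\lambda=1$. The arguments of §§3–4 also apply to it, with fields $E=(E_1,E_2,0)$ and $H=(0,0,H_3)$ depending on two variables.

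Cover $\Omega$ by $N$ vertical strips of equal length $L=3/(2N+1)$, with consecutive strips overlapping in a length $L/3$.

**Proposition 6.1 (Divergence).** *There is $N_0$ such that, for each $N\ge N_0$ and all sufficiently large $k$, the operator $\mathcal T$ has an eigenvalue of modulus greater than $2$.*

The proof uses separation of variables, in the manner of [12].

*Proof.* For a source-free field $u$, the scalar $\varphi=\partial_1u_2-\partial_2u_1$ satisfies $\Delta\varphi+k^2\varphi=0$ and determines $u$. The impedance trace of $u$ is a constant multiple of $(\partial_n-ik)\varphi$.

The function $Y(x_2)=\cos(\kappa(x_2-\frac12))$ satisfies the homogeneous conditions at $x_2=0,1$ if
$$e^{i\kappa}=-\frac{k+\kappa}{k-\kappa}. \tag{6.1}$$
Choose $t$ with $tL\in\pi+6\pi\mathbb Z$ and $|t-k/5|\le3\pi/L$. Let $\kappa_0$ be an odd multiple of $\pi$ within $\pi$ of $\sqrt{k^2-t^2}$. Then $\kappa_0/k\to s=\sqrt{24}/5$ as $k\to\infty$, and $\log\frac{1+s}{1-s}<5$.

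For large $k$, the map $\kappa\mapsto\kappa_0-i\log\frac{k+\kappa}{k-\kappa}$ is therefore a contraction of the disc $|\kappa-\kappa_0|\le5$. Its fixed point solves (6.1). The number $\xi=\sqrt{k^2-\kappa^2}$ satisfies $|\xi-t|\le C_0$ with an absolute constant $C_0$, and
$$r:=\frac{k-\xi}{k+\xi}\to\frac23 .$$

Consider a strip $0<x_1<L$ and the solutions $Y(x_2)(c_+e^{i\xi x_1}+c_-e^{-i\xi x_1})$. Up to the common factor $-i(k+\xi)Y$, their impedance traces for the normals $-\mathbf e_1$ and $\mathbf e_1$ are
$$c_+e^{i\xi x_1}+rc_-e^{-i\xi x_1}\qquad\text{and}\qquad rc_+e^{i\xi x_1}+c_-e^{-i\xi x_1}.$$
With datum $1$ on the left and $0$ on the right, the datum passed back to the left neighbour, at $x_1=L/3$, is
$$\rho=\frac{r\,(e^{i\xi L/3}-e^{5i\xi L/3})}{1-r^2e^{2i\xi L}} .$$
By symmetry, the same factor applies on the right.

On families of these solutions with zero data on $\partial\Omega$, the operator $\mathcal T$ acts as a matrix on the $2(N-1)$ interface data. A datum returns to its own face in two steps only by being passed back twice. Every diagonal entry of the square of this matrix is therefore $\rho^2$. Taking the trace shows that some eigenvalue has modulus at least $|\rho|$.

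Finally, $\xi L=tL+O(L)$, so that as $k\to\infty$,
$$|\rho|=\frac{(2/3)\sqrt3}{1-4/9}+O(L)+o(1)=\frac{6\sqrt3}5+O(L)+o(1).$$
Since $6\sqrt3/5>2$, the result follows. ∎

**Remark 6.2 (Scope of the results).**

(i) As in [11], the decomposition is fixed while $k\to\infty$. The constants $C$ and $\theta$ come from a compactness argument, and we do not estimate how they depend on the overlap or the number of subdomains.

(ii) The coefficients are smooth and the subdomains are convex polyhedra. The conditional results of [5] allow less regularity. Some restriction on trapping is needed for Theorem 4.1: with $n=0$, it bounds the global solution by the first local solves, uniformly in $k$.

(iii) On strips, our methods are those of [5]. On checkerboards, we use the same subdomain problems but a different exchange where more than two subdomains overlap. We do not prove convergence when the data there are averaged with the partition of unity.

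(iv) Condition (5.3) concerns only the accuracy of the subdomain problems, and it replaces the assumption in [5] on discrete impedance-to-impedance maps. Lemma 5.4 does not say explicitly how small $h$ must be in terms of $k$.
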